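# Every knot is two double Bäcklund transformations away from an elastic rod

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every knot type is obtained from an unknotted closed elastic rod of constant torsion by two double Bäcklund transformations. Each knot therefore has a real-analytic representative of constant torsion which is a planar-like 5-soliton for the Localized Induction Equation. Any finite collection of knots can be realized in this way with a common length, torsion and Floquet discriminant. We also prove the conjecture of Calini and Ivey on the Killing fields of a transformed soliton.

## Introduction

The soliton curves of the Localized Induction Equation (LIE) are solutions of a hierarchy of integrable ordinary differential equations of increasing order. Near the bottom of the hierarchy are the elastic rods, whose embedded closed representatives are torus knots [I-S]. It is natural to ask how far up one must go to meet a given knot, and how much of the knot type is recorded by the spectrum of the associated linear system.

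Calini and Ivey [C-I] studied these questions for curves of constant torsion. They proved that the $(m,n)$ torus knots with $|m/n|<1/2$ are realized by elastic rods of constant torsion. They also introduced a double Bäcklund transformation which produces new closed curves from these rods, and found numerically that it can change the knot type. They asked which knots admit constant torsion, whether repeated double transformations of their rods can produce a trefoil, and why their examples had crossings of only one sign.

Ghomi and Raffaelli [G-R] answered the first question. By convex integration, they showed that every knot has a smooth representative of constant torsion and positive curvature. That method does not produce solitons. Grinevich [Gr] and Klein and Kilian [K-K] proved that closed finite-gap curves are dense among closed curves, so these also realize all knots. However, the torsion is then not constant, and no bound on the number of gaps is obtained. The finite-gap knots constructed in [C-I2] are iterated cables, and the genus of the spectral curve grows with each cabling.

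Our main result, Theorem 2.7, gives constant torsion, the soliton property and a uniform bound at the same time:

*Every knot type is realized by a closed analytic curve obtained from an unknotted elastic rod of constant torsion by two double Bäcklund transformations. This curve is a planar-like 5-soliton. For any finite set of knots, the same rod and the same two spectral parameters can be used.*

This answers the question about the trefoil. It also shows that the common sign of the crossings is not a general phenomenon, since the figure-eight knot occurs. As in [C-I], our curves may have inflection points, so we do not recover the positivity of the curvature in [G-R].

Part I is analytic. We write the transformations in quaternionic form and prove Conjecture 1.5 of [C-I], which controls the soliton order. We then show that unknotted rods of large torsion approach a circle, and that their double transformations approach the bicycle transformations studied in [B-L-P-T]. The leading error is a small, rapid oscillation, which we compute.

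In Part II we arrange that the limiting curve lies on a sphere and has many double points. The oscillation then decides which branch passes over at each of them, and Kronecker's theorem lets us prescribe these decisions. This use of Kronecker's theorem comes from the work of Koseleff and Pecker on billiard knots ([K-P], [Pk]) and of Soret and Ville on Fourier knots [S-V]. In those problems the height is a separate coordinate that one may choose. Here the projection and the height are both dictated by the transformation.

## I. Bäcklund transformations at large torsion

### 1.1 The linear system and its gauge transformations

A curve of constant torsion $\tau$ will mean a curve with a smooth frame $T,N,B$ satisfying the Frenet equations, where the curvature $\kappa$ may change sign. Along a closed curve, $N$ and $B$ are periodic up to sign.

We regard the quaternions as the real span of the identity and the matrices
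$$e_1=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\quad e_2=\begin{pmatrix}0&i\\i&0\end{pmatrix},\quad e_3=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
We identify $\mathbb R^3$ with the span of $e_1,e_2,e_3$, so that $[u,v]=2u\times v$, and write $\operatorname{vec}P$ for the vector part of a quaternion $P$. To a regular curve $\gamma$, in any parametrization, we attach the system
$$y'=\tfrac z2\,\gamma'\,y,\qquad y\in\mathbb C^2,\quad z\in\mathbb C.\tag{1}$$
Its fundamental matrix $Y(s,z)$ is normalized by $Y(0,z)=1$.

Suppose that $\gamma$ has unit speed and constant torsion. Let $F$ be a smooth unit quaternion conjugating $e_1,e_2,e_3$ to $T,N,B$. The Frenet equations become $2F^{-1}F'=\tau e_1+\kappa e_3$, and $\psi=F^{-1}y$ satisfies
$$\psi'=\tfrac12\big((z-\tau)e_1-\kappa e_3\big)\psi.\tag{2}$$
This is the linear system of [C-I, §1.2], with $\lambda=i(z-\tau)$.

We recall the Darboux transformation of a general space curve (compare [C-K-P-P]). Let $y\neq0$ solve (1) at a non-real value $z=\zeta$. There is a unique quaternion $P(s)$ with $Py=\zeta^{-1}y$. Its real part and norm are those of $\zeta^{-1}$, and differentiation gives
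$$2P'=\gamma'-P\gamma'P^{-1}.\tag{3}$$
Hence $\hat\gamma=\gamma-2\operatorname{vec}P$ has velocity $P\gamma'P^{-1}$. Moreover, $1-zP$ carries solutions of (1) along $\gamma$ to solutions along $\hat\gamma$. We call this an *elementary step*, and use it in three ways.

*The bicycle transformation.* If $\zeta=ib$ with $b>0$, then $P=-e/b$ for a unit vector $e$, and (3) says that
$$\hat\gamma=\gamma+\tfrac2b\,e\quad\text{satisfies}\quad \hat\gamma'=2(e\cdot\gamma')e-\gamma'.\tag{4}$$
By uniqueness for (3), every unit field $e$ satisfying (4) arises in this way.

*The single Bäcklund transformation.* Along a unit speed curve of constant torsion, take $P^{-1}=\tau+C(\cos\beta\,T+\sin\beta\,N)$ with $C\ne0$ real. Then (3) reduces to $\beta'=C\sin\beta-\kappa$, and $\hat\gamma$ is the curve of [C-I, Theorem 1.1].

*The double Bäcklund transformation.* Since $B'=-\tau N$ and $BT=-TB=N$, multiplication by $B$ carries solutions of (1) at $z$ to solutions at $2\tau-z$. Assume that $\operatorname{Re}\zeta\neq\tau$. We follow the elementary step defined by $y$ with the one defined by the image of $By$. The result is
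$$\tilde\gamma=\gamma-2\operatorname{vec}P-2\operatorname{vec}S,\qquad S=(P^*-P)P^*(P^*-P)^{-1},\tag{5}$$
where $P^*=(2\tau-BP^{-1}B^{-1})^{-1}$. Note that $P^*\ne P$, because their inverses have different real parts. The gauge matrix is $G=(1-zS)(1-zP)$. Its determinant is an even quartic in $z-\tau$, with roots $z=\zeta,\ \bar\zeta,\ 2\tau-\zeta,\ 2\tau-\bar\zeta$.

**Lemma 1.1.** *The curve $\tilde\gamma$ has the same speed and the same constant torsion as $\gamma$. Its Frenet frame is the conjugate of that of $\gamma$ by $SP$.*

*Proof.* We have $\tilde\gamma'=(SP)\gamma'(SP)^{-1}$, and we may use arclength. Put $w=z-\tau$, $w_0=\zeta-\tau$ and
$$D(w)=(SPF)^{-1}GF=w^2+D_1w+D_0.$$
Both $D(w)$ and $e_3D(-w)e_3^{-1}$ annihilate $\psi$ at $w_0$ and $e_3\psi$ at $-w_0$. So does their difference $E_1w+E_0$. If $E_1\ne0$, the quaternion $-E_1^{-1}E_0$ has eigenvalues $\pm w_0$, which is impossible since their real parts differ. Thus $E_1=0$, which means that $D_1$ lies in the span of $e_1$ and $e_2$.

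Let $\tilde F=SPF/|SP|$. The matrix $D$ carries solutions of (2) to solutions of $\psi'=(\frac z2e_1-\tilde F^{-1}\tilde F')\psi$. Comparing coefficients of $w^2$ gives
$$2\tilde F^{-1}\tilde F'=\tau e_1+\kappa e_3-[D_1,e_1],$$
and the last term is a real multiple of $e_3$. $\square$

This is the transformation of [C-I, §2.2], with $\nu=i(\zeta-\tau)$. Indeed, up to a scalar factor and a constant change of basis, the gauge matrix there is a monic quadratic with the same four kernels as $D$. The quotient of the two is entire and tends to the identity at infinity, so they agree.

Now let $\gamma$ have period $\Lambda$, not necessarily minimal. Its *Floquet discriminant* is $\operatorname{tr}Y(\Lambda,z)$. We call $\zeta$ a *closing value* if $Y(\Lambda,\zeta)=\pm1$. At a closing value, the gauge matrix $G$ of an elementary step or of a double transformation is periodic for every choice of $y$. The new curve then has period $\Lambda$, and
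$$\tilde Y(\Lambda,z)=G(0,z)\,Y(\Lambda,z)\,G(0,z)^{-1}.\tag{6}$$
So the discriminant is preserved, and so is every closing value at which $\det G\neq0$.

### 1.2 The effect on planar-like solitons

The LIE vector fields $X_0=-T$, $X_1=\kappa B,\dots$ along a unit speed curve are the coefficients of the formal series $X=\sum_{k\ge0}X_kz^{-k}$ satisfying
$$X'=z\,T\times X,\qquad X\cdot X=1,\qquad X_0=-T\tag{7}$$
(see [La]). These conditions determine $X$: the first fixes the normal part of each $X_k$, and the second its tangential part.

For a curve of constant torsion, let $\mathcal U_k$ and $\mathcal B_k$ be the coefficients of $z^0$ and $z^{-1}$ in $(z-\tau)^{2k}X$. These are the fields $U_k$ and $B_k$ of [C-I, §1.7]. Following Perline [Pe], the curve is a *planar-like $\ell$-soliton* if $\sum_{k=0}^\ell a_k\mathcal B_k=0$ for some constants $a_k$ with $a_\ell\neq0$. The vector $J=\sum a_k\mathcal U_k$ is then constant.

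The formula in the next theorem is Conjecture 1.5 of [C-I], which was checked there for $\ell\le2$. The proof uses the standard device of conjugating a polynomial Killing field by the gauge matrix.

**Theorem 1.2.** *A single Bäcklund transformation takes a planar-like $\ell$-soliton $\gamma$ to a planar-like $(\ell+1)$-soliton, and a double transformation takes it to a planar-like $(\ell+2)$-soliton. In the first case, the fields $\tilde{\mathcal U}_k$ of the new curve satisfy*
$$J=\frac1{\tau^2+C^2}\Big[\sum_{k=0}^\ell a_k\tilde{\mathcal U}_{k+1}+b\,\tilde{\mathcal U}_0+C^2\sum_{k=0}^\ell a_k\tilde{\mathcal U}_k\Big],$$
*where the constant $b$ does not depend on the transformation.*

*Proof.* Let $a(z)=\sum a_k(z-\tau)^{2k}$, and let $\xi$ be the polynomial part of $aX$. Then $\xi|_{z=0}=J$, and
$$\xi'-zT\times\xi=T\times\sum a_k\mathcal B_k=0.$$
So the scalar series $h=\xi\cdot X$ is independent of $s$. Also $\xi=hX$, since a leading coefficient of $\xi-hX$ would be both parallel and orthogonal to $T$.

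By uniqueness in (7), $X(z)=-BX(2\tau-z)B^{-1}$, and $\xi$ inherits this symmetry. Hence $h$ is even in $z-\tau$. Since $h-a=O(z^{-1})$, we have
$$h=a+b(z-\tau)^{-2}+O(z^{-4})$$
for a constant $b$.

Let $G$ be the gauge matrix of either transformation, and let $d=\det G$. This is even in $z-\tau$, of degree 2 or 4. Uniqueness in (7) gives $\tilde X=GXG^{-1}$. Therefore
$$\tilde\xi=d\,G\xi G^{-1}=dh\,\tilde X$$
is a polynomial in $z$, and its value at $z=0$ is $J$. Let $\tilde a$ be the polynomial part of $dh$. By evenness $dh-\tilde a=O(z^{-2})$, so that
$$\tilde a\tilde X=\tilde\xi+O(z^{-2}).$$
The coefficient of $z^{-1}$ is the required soliton equation. The coefficient of $z^0$ is the stated formula, because $d=((z-\tau)^2+C^2)/(\tau^2+C^2)$ for a single transformation. $\square$

### 1.3 Unknotted rods and the circle

Let $\Gamma(s)$ be a smooth unit speed curve with tangent $T$. Let $V$ be a unit normal field along it which is *parallel*, meaning that $V'$ is a multiple of $T$. Let $\gamma_n(s)$ be regular curves, not necessarily of unit speed, with constant torsions $\tau_n$ and binormals $B_n$. We say that $\gamma_n$ *follows* $(\Gamma,V)$ if $2\tau_n/n\to1$ and, locally uniformly in $s$,
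$$\begin{aligned}
\gamma_n'&=T+o(1),\\
B_n&=\cos(ns/2)\,V+\sin(ns/2)\,T\times V+o(1),\\
n^2(\gamma_n-\Gamma)&=B_n\Gamma''B_n^{-1}+g_nT+o(1).
\end{aligned}\tag{8}$$
Here the $g_n$ are real functions, locally bounded uniformly in $n$. By the second line, the normal part of $n^2(\gamma_n-\Gamma)$ has the form $V_1\cos ns+V_2\sin ns+o(1)$, with $V_1,V_2$ smooth and independent of $n$.

**Lemma 1.3.** *For each large $n$ there is an unknotted closed elastic rod $\gamma_n$ of constant torsion, with period $2\pi$, such that the following holds. If $V$ is any parallel unit normal along a unit circle $\Gamma_0$, then, after rigid motions and shifts of the parameter, $\gamma_n$ follows $(\Gamma_0,V)$.*

These are the $(1,n)$ rods of [C-I, §1.3]. We derive what we need from the Killing fields of Langer and Singer [L-S].

*Proof.* Let $u$ be arclength, $p$ a small elliptic modulus, and $K,E$ the complete elliptic integrals. Consider the rod with
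$$\kappa=2\operatorname{cn}(u/p,p),\qquad \tau=p^{-1}\sqrt{2E/K-1}.$$
We have $\kappa_{uu}+\kappa^3/2=(2-p^{-2})\kappa$, so this is a planar-like 1-soliton. The mean value of $\kappa^2/2$ is $\mu=\tau^2+2-p^{-2}$. In terms of the Frenet frame of the rod, put
$$J=(\kappa^2/2-\mu)T+\kappa_uN-\tau\kappa B,\qquad I=2\tau T+\kappa B.$$
Then $J_u=0$ and $I_u=T\times J$. After a rigid motion, $J=-Ae_3$ and $I=Ae_3\times\gamma+he_3$, where
$$A=\sqrt{\mu^2+4(1-p^2)/p^2},\qquad h=2\tau\mu/A.$$
In cylindrical coordinates $r,\theta,x_3$ this gives
$$A^2r^2=4\tau^2+\kappa^2-h^2,\qquad A\frac{dx_3}{du}=\mu-\frac{\kappa^2}2,\qquad Ar^2\frac{d\theta}{du}=2\tau-h\frac{dx_3}{du}.\tag{9}$$
In particular, $r$ and $x_3$ have period $2Kp$.

Write $\approx$ for equality up to a factor $1+O(p^2)$. Then $\tau\approx1/p$, $A\approx2/p$ and $\mu\approx h\approx1$. Hence $r\approx1$ and $d\theta/du\approx1$, and the increment of $\theta$ over one period is $\approx\pi p$. By continuity, this increment equals $2\pi/n$ for some $p\approx2/n$. For that modulus the rod is closed. It is unknotted, since it is a graph over a star-shaped plane curve.

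Use $s=\theta$ as the parameter, with $\theta=x_3=0$ at $u=0$. Uniformly in $s$,
$$\kappa=2\cos(ns/2)+O(n^{-2}),\qquad \kappa_u=-n\sin(ns/2)+O(n^{-1}).$$
By (9), after a dilation by a factor $\approx1$,
$$r=1+\frac{\cos ns}{n^2}+o(n^{-2}),\qquad x_3=-\frac{\sin ns}{n^2}+o(n^{-2}),$$
and $r',x_3'=O(1/n)$. Also $e_3=-J/A=\sin(ns/2)N+\cos(ns/2)B+o(1)$. If $e_r$ is the radial unit vector, it follows that
$$B=\cos(ns/2)\,e_3+\sin(ns/2)\,e_r+o(1).$$
For the circle $\Gamma_0=e_r$ we have $\Gamma_0'\times e_3=e_r$ and
$$B\Gamma_0''B^{-1}=\cos(ns)\,e_r-\sin(ns)\,e_3+o(1).$$
This proves (8) with $V=e_3$. Shifting the parameter by $\alpha/n$ and rotating through $-\alpha/n$ about the axis turns $V$ through the arbitrary angle $\alpha/2$. $\square$

### 1.4 The limit of the double transformation

**Lemma 1.4.** *Suppose that $\gamma_n$ follows $(\Gamma,V)$, and put $\rho_n=\gamma_n-\Gamma$. The fundamental matrices of $\gamma_n$ and $\Gamma$ satisfy, locally uniformly in $s$ and $z$,*
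$$Y_n(s,z)\big(1+\tfrac z2\rho_n(0)\big)=\big(1+\tfrac z2\rho_n(s)\big)\,Y(s,z)+o(n^{-2}).$$

*Proof.* Let $Z=(1+\frac z2\rho_n)^{-1}Y_n\,(1+\frac z2\rho_n(0))$. Since $\rho_n=O(n^{-2})$ and $\rho_n'=o(1)$,
$$Z'=\Big(\frac z2T+\frac{z^2}4[T,\rho_n]+o(n^{-2})\Big)Z,\qquad Z(0)=1.$$
Variation of constants gives
$$Y^{-1}Z=1+\frac{z^2}4\int_0^sY^{-1}[T,\rho_n]Y\,ds+o(n^{-2}).$$
Only the normal part of $\rho_n$ contributes to the commutator. The integral is therefore $o(n^{-2})$, by (8) and an integration by parts. $\square$

By (2), the discriminant of the unit circle is $-2\cos(\pi\sqrt{1+z^2})$. Let $\omega\in(0,1)$ and $b=\sqrt{1-\omega^2}$. At $z=ib$ the discriminant takes the value $-2\cos\pi\omega$, with non-zero derivative. A unimodular matrix with this trace has the distinct eigenvalues $-e^{\pm i\pi\omega}$. Thus $ib$ is a closing value for the $k$-fold circle whenever $k\omega\in\mathbb Z$.

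By Lemma 1.4, the discriminant of the rod $\gamma_n$ differs from that of the circle by $o(n^{-2})$. Rouché's theorem now gives the following.

**Corollary 1.5.** *For large $n$, there is a unique $\zeta_n$ near $ib$ at which the discriminant of the rod $\gamma_n$ equals $-2\cos\pi\omega$. It satisfies $\zeta_n=ib+o(n^{-2})$, and it is a closing value for the $k$-fold rod whenever $k\omega\in\mathbb Z$.*

The number $\zeta_n$ is unaffected by rigid motions and shifts of the parameter. We next show that (8) persists under the transformation.

**Proposition 1.6.** *Suppose that $\gamma_n$ follows $(\Gamma,V)$. Let $\hat\Gamma=\Gamma-2P$ be a bicycle transform with parameter $ib$, and let $\zeta_n=ib+o(n^{-2})$. Then suitable double Bäcklund transforms $\tilde\gamma_n$ of $\gamma_n$, with parameters $\zeta_n$, follow $(\hat\Gamma,PVP^{-1})$.*

*Proof.* Let $Q=P^{-1}$, which is a vector, and let $Q^\perp$ be its normal part. By (3), $P^{-1}P'=Q\times T$. Hence, for any vector field $v$,
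$$(PvP^{-1})'=P\big(v'+2(Q\times T)\times v\big)P^{-1}.$$
Taking $v=V$ shows that $PVP^{-1}$ is parallel along $\hat\Gamma$. Taking $v=T$ gives
$$\hat\Gamma''=P(\Gamma''-2Q^\perp)P^{-1}.\tag{10}$$

Let $y$ be a solution defining $P$. Let $y_n$ be the solution along $\gamma_n$ at $\zeta_n$ with $y_n(0)=(1+\frac12\zeta_n\rho_n(0))y(0)$. By Lemma 1.4,
$$y_n=y+\tfrac{ib}2\rho_ny+o(n^{-2}).$$
The quaternion defined by $Py=\zeta^{-1}y$ depends smoothly on $y$ and $\zeta$. Linearizing this equation, as in the derivation of (3), we obtain
$$2P_n=2P+\rho_n-P\rho_nP^{-1}+o(n^{-2}).$$

Next,
$$P_n^*=\frac1{2\tau_n}+\frac{B_nQB_n^{-1}}{n^2}+o(n^{-2}).$$
Since $P_n^*-P_n\to-P$, it follows that
$$\operatorname{vec}S_n=n^{-2}PB_nQB_n^{-1}P^{-1}+o(n^{-2}),\qquad S_n/|S_n|\to1.$$
By Lemma 1.1, $\tilde\gamma_n'\to PTP^{-1}$ and $\tilde B_n=PB_nP^{-1}+o(1)$. This gives the first two lines of (8). Finally, (5) yields
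$$n^2(\tilde\gamma_n-\hat\Gamma)=P\big(B_n(\Gamma''-2Q)B_n^{-1}+g_nT\big)P^{-1}+o(1).$$
By (10), and because $B_nTB_n^{-1}\to-T$, the right side equals
$$\tilde B_n\hat\Gamma''\tilde B_n^{-1}+(g_n+2Q\cdot T)\hat\Gamma'+o(1).\qquad\square$$

## II. Knots from spherical curves

### 2.1 Bicycle transformations on the sphere

Let $c(\sigma)$ be a unit speed curve on the unit sphere, with $T=c'$ and $M=c\times T$. In this part $\kappa$ denotes *geodesic* curvature, so that $T'=-c+\kappa M$ and $M'=-\kappa T$. Given $|\varepsilon|<\pi/2$ and a solution of
$$\beta'=-\kappa-\tan\varepsilon\,\sin\beta,\tag{11}$$
put
$$W=\cos\beta\,T+\sin\beta\,M,\qquad \hat c=\cos2\varepsilon\;c+\sin2\varepsilon\;W.$$
Let $\hat W=-\sin2\varepsilon\,c+\cos2\varepsilon\,W$. Differentiation gives
$$\hat c'=\cos\beta\,\hat W-\sin\beta\;c\times W,\qquad \hat W'\cdot(c\times W)=\tan\varepsilon\,\sin\beta.$$
So $\hat c$ has unit speed, and its geodesic curvature is
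$$\hat\kappa=\kappa+2\tan\varepsilon\,\sin\beta=-\kappa-2\beta'.\tag{12}$$

The formula for $\hat c'$ also shows that the pair $c,-\hat c$ satisfies (4), with $e=-\cos\varepsilon\,c-\sin\varepsilon\,W$ and $b=1/\cos\varepsilon$. Consequently, for $R>0$, the curve $\mp R\hat c$ is a bicycle transform of $\pm Rc$ with
$$b=1/(R\cos\varepsilon).\tag{13}$$

We call a closed immersed curve on a surface *generic* if its only multiple points are transverse double points.

**Lemma 2.1.** *Let $c$ be generic and $\Gamma(s)=Rc(s/R)$. Suppose that closed curves $\gamma_n$, with the same period as $\Gamma$, follow $(\Gamma,V)$, where $V=\cos(\alpha/2)M+\sin(\alpha/2)c$. Suppose that along a subsequence the numbers*
$$\operatorname{Im}\big[e^{i(\alpha+ns)}(\kappa(s/R)+i)\big]\tag{14}$$
*have distinct limits at the two parameter values $s$ of each double point. Then, for large $n$ in the subsequence, $\gamma_n$ is embedded. Its diagram is obtained from $c$ by putting the branch with the larger limit on top.*

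*Proof.* The radial projection of $\gamma_n$ to the sphere of radius $R$ converges to $\Gamma$ in $C^1$, and differs from it by $O(n^{-2})$ in $C^0$. It is therefore generic and has the same diagram. By transversality, the parameters of its double points differ from those of $\Gamma$ by $O(n^{-2})$. This changes the phases $ns$ by $o(1)$.

Identify the normal plane of $\Gamma$ with $\mathbb C$ by $M=1$ and $c=i$. Then $\Gamma''=(\kappa-i)/R$ and $B_n=e^{i(\alpha+ns)/2}+o(1)$. Conjugation by a unit normal vector acts on this plane as the reflection fixing that vector. So (8) shows that $Rn^2(|\gamma_n|-R)$ equals (14) up to $o(1)$. $\square$

In view of (14), we attach to $c$ and $R$ the function
$$H(\sigma)=e^{iR\sigma}\big(\kappa(\sigma)+i\big).$$

### 2.2 Rosettes

For coprime positive integers $j,m$ with $m\ge3$ odd, the *$(j,m)$ rosette* is the following curve in an annulus:
$$\vartheta\longmapsto\big(\vartheta \bmod 2\pi j/m,\ \sin\vartheta\big),\qquad\vartheta\in\mathbb R/2\pi j\mathbb Z.$$
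Distinct parameters $\vartheta^+,\vartheta^-$ with the same image cannot be congruent modulo $2\pi$, so they satisfy $\vartheta^++\vartheta^-\equiv\pi\pmod{2\pi}$. It follows that the rosette is generic, with $\cos\vartheta^-=-\cos\vartheta^+\ne0$ at each double point. The double points are exactly those given by
$$\vartheta^\pm=\frac\pi2+\frac{\pi u^\pm}m,\qquad u^+\equiv u^-\ (\mathrm{mod}\ 2j),\quad u^+\equiv-u^-\ (\mathrm{mod}\ 2m),\quad m\nmid u^\pm,\tag{15}$$
where $u^\pm$ are integers. We call the residue $a$ of $u^\pm$ modulo $2j$ the *column* of the double point. The double points in column $a$ have distinct values of $\sin\vartheta$, each of the form
$$(-1)^a\cos(2\pi l/m),\qquad 1\le l\le(m-1)/2.\tag{16}$$

Draw the rosette in the plane as $(2+\sin\vartheta)e^{im\vartheta/j}$. It *carries* a knot if some choice of crossings makes it a diagram of that knot. Lamm [L] and Manturov [M] showed that every knot is carried by some diagram of this toric kind. We need a version in which the ratio $j/m$ is controlled.

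**Lemma 2.2.** *Let $\mathcal K$ be a tame knot type and let $x>0$ be irrational. Every rosette with $j/m$ sufficiently close to $x$ carries $\mathcal K$.*

*Proof.* Every knot has an arc presentation [Cr]: it can be placed in finitely many half-planes bounded by a vertical axis, with one simple arc in each. Straighten each arc into two horizontal radii of length 3 and a vertical segment. Then replace the two radii at each level by a chord. The knot now consists of vertical segments on a cylinder of radius 3, at distinct angles $\theta_1,\dots,\theta_d$, joined cyclically by horizontal chords at distinct heights $h_1,\dots,h_d$. Moving the angles without changing their cyclic order does not change the knot type.

The rosette touches the circle of radius 3 at the parameters $\pi/2+2\pi l$, $0\le l<j$. Up to a common rotation, these tips lie at the distinct angles $2\pi lm/j$. Since $x$ is irrational, there are integers $0<l_1<\dots<l_d$ such that the angles $2\pi l_k/x$ have the same cyclic order as the $\theta_k$. If $j/m$ is close to $x$, then $j>l_d$, and the tips numbered $l_k$ have that order too.

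For each $k$, taken cyclically, lift the part of the rosette from tip $l_k$ to tip $l_{k+1}$ to an arc with strictly monotone height in a thin slab about $h_k$. Join consecutive arcs by vertical segments. Within its slab, each arc can be straightened by linear interpolation at each height. By convexity of the disk, this does not meet the other vertical segments. So the lifted curve has type $\mathcal K$. $\square$

Rosettes arise from (11) when $\varepsilon$ is small. Let $c^\varepsilon$ be closed unit speed spherical curves of length $L(\varepsilon)$, and let $R(\varepsilon)>0$. We make three assumptions.

* The data $c^\varepsilon(\sigma)$, $L(\varepsilon)$, $R(\varepsilon)$ are analytic and even in $\varepsilon$, and $RL\in2\pi\mathbb Z$.
* The curve $c=c^0$ has $\kappa>0$, and $\Theta(\sigma)=\int_0^\sigma\kappa$ satisfies $\Theta(L(0))=2\pi j/m$.
* Every transform of $c^\varepsilon$ with angle $\varepsilon$ has period $mL(\varepsilon)$.

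Since $j/m\notin\mathbb Z$, the equation $q'=1+i\kappa q$ has a unique solution of period $L(0)$. For $\varphi\in\mathbb R$, let $\hat c$ be the transform of $c^\varepsilon$ with angle $\varepsilon$ and initial value
$$\beta(0)=\varphi-\varepsilon\operatorname{Im}\big(e^{i\varphi}q(0)\big).$$
Let $(x,y)$ be Fermi coordinates along $c^\varepsilon$, that is, arclength along the curve and signed distance from it. They immerse a thin annulus in the sphere, and $\hat c$ lifts to this annulus.

**Lemma 2.3.** *For small $\varepsilon\ne0$, the lift of $\hat c$ is generic and has the diagram of the $(j,m)$ rosette. The parameters $\sigma^\pm$ of each of its double points are analytic in $(\varepsilon,\varphi)$, including at $\varepsilon=0$. With $\vartheta^\pm$ as in (15) and $x=\Theta^{-1}(\varphi-\vartheta^+)$,*
$$\frac{\partial\sigma^\pm}{\partial\varepsilon}\Big|_{\varepsilon=0}=-\sin\vartheta^+\,\frac{\operatorname{Re}q(x)}{\kappa(x)}-2\cos\vartheta^\pm,\tag{17}$$
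$$\hat H(\sigma^+)-\hat H(\sigma^-)=-4\varepsilon\cos\vartheta^+\,H'(x)+O(\varepsilon^2).\tag{18}$$
*Here $H$ and $\hat H$ belong to $c$ and $\hat c$. Moreover, $H'$ never vanishes.*

*Proof.* Put $\vartheta=\varphi-\Theta$. Since $\operatorname{Im}(e^{i\vartheta}q)'=\sin\vartheta$, and $c^\varepsilon$ varies only at second order, (11) gives
$$\beta=\vartheta-\varepsilon\operatorname{Im}(e^{i\vartheta}q)+O(\varepsilon^2).$$
The Fermi coordinates of $\hat c(\sigma)$ are
$$x=\sigma+2\varepsilon\cos\beta+O(\varepsilon^2),\qquad y=2\varepsilon\sin\beta-2\varepsilon^2\kappa\cos^2\beta+O(\varepsilon^3).$$
Eliminating $\sigma$, and evaluating $\vartheta,\kappa,q$ at $x$, we find
$$\frac y{2\varepsilon}=\sin\vartheta+\varepsilon\big[(\kappa-\operatorname{Im}q)\cos^2\vartheta-\operatorname{Re}q\,\sin\vartheta\cos\vartheta\big]+O(\varepsilon^2).$$
The rescaled lift $(x,y/2\varepsilon)$ is analytic in all variables. At $\varepsilon=0$ it is the rosette, up to the change of coordinate $x\mapsto\vartheta$. The first two assertions follow from transversality and the implicit function theorem.

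At a double point of the rosette, the two branches have equal sines and opposite cosines. Its first-order displacement $\delta x$ therefore satisfies
$$-2\kappa\cos\vartheta^+\,\delta x-2\varepsilon\operatorname{Re}q\,\sin\vartheta^+\cos\vartheta^+=0.$$
Together with $\sigma=x-2\varepsilon\cos\vartheta+O(\varepsilon^2)$, this gives (17).

It follows that $\sigma^+-\sigma^-\equiv-4\varepsilon\cos\vartheta^++O(\varepsilon^2)$ modulo $L$. The values of $\sin\beta$ on the two branches differ by $O(\varepsilon)$, so (12) and $RL\in2\pi\mathbb Z$ give (18). Finally, $H'=e^{iR\sigma}(\kappa'-R+iR\kappa)\neq0$. $\square$

### 2.3 Two transformations of the circle

Put $\omega_1=1/3$ and $b_1=\sqrt{1-\omega_1^2}$. For a small angle $\varepsilon_1$, let $R=1/(b_1\cos\varepsilon_1)$. Let $c_0$ be the circle of geodesic curvature $k_0=\sqrt{R^2-1}$ about a fixed axis, so that $\Gamma_0=Rc_0$ is a unit circle.

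At $\varepsilon_1=0$, the total geodesic curvature of $c_0$ is $2\pi k_0/R=2\pi/3$. Also, $ib_1$ is a closing value for the threefold unit circle. By (13), Lemma 2.3 applies with $(j,m)=(1,3)$. Take $\varphi=-\pi/2$. Since $q$ is an imaginary constant, this means $\beta(0)=-\pi/2$. Call the transformed curve $c_1$. It has length $L_1=6\pi/R$, and with $t=\tan\varepsilon_1$,
$$\beta'=-k_0-t\sin\beta,\qquad\kappa_1=k_0+2t\sin\beta,\qquad k_0^2-t^2=R^2/9.\tag{19}$$

**Lemma 2.4.** *There is a real number $\alpha$ such that the following holds for all sufficiently small $\varepsilon_1>0$. The curve $c_1$ has $\kappa_1>0$ and is generic, with exactly two double points. The height function $\operatorname{Im}(e^{i\alpha}H_1)$ separates the branches at both, and gives crossings of opposite signs.*

*Proof.* Positivity is clear from (19). The circle $c_0$ is embedded, so $c_1$ has the diagram of the $(1,3)$ rosette. By (15) this has two double points, lying over opposite points of $c_0$. At these points $H_0'=R(ik_0-1)e^{iR\sigma}$ takes opposite values. Choose $\alpha$ so that $\operatorname{Im}(e^{i\alpha}H_0')\ne0$ there. By (18), the branch with $\cos\vartheta>0$ is on top at one double point and underneath at the other. This is the branch on which $y$ decreases, so the crossings have opposite signs. $\square$

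We fix this $\alpha$. By (19), $\beta$ decreases by $2\pi$ over an interval of length $2\pi/\sqrt{k_0^2-t^2}=L_1$. So, by (12),
$$\int_0^{L_1}\kappa_1\,d\sigma=2\pi\,(2-3k_0/R).\tag{20}$$
The ratio $k_0/R$ increases from $1/3$ as $\varepsilon_1$ increases from $0$. Hence there is an $\eta\in(0,1)$ such that every total curvature in $(2\pi(1-\eta),2\pi)$ is attained by a curve $c_1$ to which Lemma 2.4 applies.

Now let $m$ be an odd prime and let $j/m\in(1-\eta,1)$. Put
$$\omega_2=\frac{2m-j}{3m},\qquad b_2=\sqrt{1-\omega_2^2},\qquad R=\frac1{b_2\cos\varepsilon}.$$
This makes $\varepsilon_1>0$, and hence $c_1$, an even analytic function of a new small parameter $\varepsilon$. At $\varepsilon=0$ we have $k_0/R=\omega_2$, so that (20) equals $2\pi j/m$. Since $3m\omega_2\in\mathbb Z$ and $b_2\ne b_1$, (6) shows that $ib_2$ is a closing value for the $m$-fold cover of $-Rc_1$.

Thus Lemma 2.3 applies to $c_1$. Call the transformed curve $c_2$; it depends on $(\varepsilon,\varphi)$. The curves
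$$\Gamma_0=Rc_0,\qquad\Gamma_1=-Rc_1,\qquad\Gamma_2=Rc_2\tag{21}$$
are successive bicycle transforms, with parameters $ib_1$ and $ib_2$. In the arclength $s=R\sigma$, they have the common period $6\pi m$.

The curve $c_2$ has two kinds of double points. The *inner* ones are those of its lift to the annulus. The *outer* ones lie near the two double points of $c_1$, where one bundle of $m$ strands crosses another transversally. Choose a closed interval $I$ of values of $\varphi$ for which no column lies over a double point of $c_1$ when $\varepsilon=0$. Then $c_2$ is generic for $\varphi\in I$ and $0<\varepsilon<\varepsilon_0$, provided $\varepsilon_0$ is small.

**Lemma 2.5.** *If $\varepsilon_0$ is small enough, then $H_2(\sigma^+)\ne H_2(\sigma^-)$ at each inner double point, and $\operatorname{Im}(e^{i\alpha}H_2)$ separates the branches at each outer one. Let this function decide the outer crossings. Then every knot carried by the $(j,m)$ rosette is obtained by some choice of the inner crossings.*

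*Proof.* The first assertion follows from (18). Since $H_2=H_1+O(\varepsilon)$ and $H_1$ has period $L_1$, the second follows from Lemma 2.4. In fact one whole bundle passes over the other, as prescribed by the crossing of $c_1$.

Use a small positive multiple of $\operatorname{Im}(e^{i\alpha}H_1)$ as a radial height to lift the immersed annulus to an embedded band. Its core has a diagram with two crossings, so it is unknotted. The crossings have opposite signs, so the edges of the band have linking number zero. The band is therefore ambient isotopic to a flat annulus.

Our knot lies in a thin collar of the band, and its diagram on the band is the rosette with the chosen inner crossings. The isotopy turns this into the corresponding planar diagram, possibly mirrored. The set of knots carried by a rosette is closed under mirror images, so the lemma follows. $\square$

### 2.4 Independence of the crossing parameters

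Label all the double points of $c_2$ by an index $k$, and let $s_k^\pm=R\sigma_k^\pm$ be their parameters on $\Gamma_2$. These are analytic functions of $(\varepsilon,\varphi)\in(-\varepsilon_0,\varepsilon_0)\times I$. To rule out integer relations among them we examine their complex singularities, in the spirit of [Pk].

**Proposition 2.6.** *For almost every $(\varepsilon,\varphi)$, each integer relation*
$$\Phi:=\sum_k(n_k^+s_k^++n_k^-s_k^-)\in2\pi\mathbb Z$$
*has $n_k^++n_k^-=0$ at every inner double point. The same holds for relations involving finitely many curves $c_2$ with the same $j$ and $m$, for almost every choice of their parameters $(\varepsilon,\varphi)$.*

*Proof.* There are countably many choices of coefficients, and the level sets of a non-constant analytic function have measure zero. It therefore suffices to show that if $\Phi$ is constant, then $n_k^++n_k^-=0$ for all inner $k$. The case of several curves follows by varying one curve at a time.

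Suppose that $\Phi$ is constant. We differentiate it at $\varepsilon=0$, where $dR/d\varepsilon=0$. Below, $\Theta$ and $q$ refer to $c_1$ at $\varepsilon=0$, and $\beta$ is the function in (19).

*The derivative.* We have
$$c_2=c_1+2\varepsilon\big(\cos(\varphi-\Theta)\,T+\sin(\varphi-\Theta)\,M\big)+O(\varepsilon^2).$$
At $\varepsilon=0$ the parameters of the outer double points do not depend on $\varphi$. Their $\varepsilon$-derivatives are therefore linear combinations of $\cos\varphi$ and $\sin\varphi$.

For the inner double points, substitution using (19) verifies that
$$q=-\frac i{k_0}e^{-2i\beta}-\frac2te^{-i\beta},\qquad \operatorname{Re}q=\frac{\kappa_1'}{k_0t^2}.$$
Write $\kappa_1=f(\Theta)$, so that $f$ has period $2\pi j/m$ and $\operatorname{Re}q/\kappa_1=f'(\Theta)/(k_0t^2)$. By (15) and (17), the function
$$\sum_{a=0}^{2j-1}C_a\,f'\Big(\varphi-\frac\pi2-\frac{\pi a}m\Big),\qquad C_a=\sum_{k\text{ in column }a}(n_k^++n_k^-)\sin\vartheta_k^+,\tag{22}$$
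agrees on $I$ with an entire function of $\varphi$.

*The singularities of $f'$.* Put $v=-\beta-\pi/2$ and $\delta=t/k_0$. Since $\kappa_1>0$, we have $0<\delta<1/2$. By (19),
$$f=k_0-2t\cos v,\qquad\frac{d\Theta}{dv}=2-\frac1{1-\delta\cos v},\qquad\Theta|_{v=0}=0.$$
Let $\cosh v_0=1/(2\delta)$, and let $\Sigma$ be the strip $|\operatorname{Im}v|<v_0$. On $\Sigma$,
$$\operatorname{Re}\frac{d\Theta}{dv}\ \ge\ 2-\frac1{1-\delta\cosh(\operatorname{Im}v)}\ >0,\tag{23}$$
and the first inequality is strict unless $\operatorname{Re}v\in2\pi\mathbb Z$. As $\Sigma$ is convex, $\Theta$ is univalent on it.

Write $\Theta(iv_0)=ih$, where $h>0$. Integrating (23) vertically shows that $\operatorname{Im}\Theta\ge h$ on the upper edge of $\Sigma$. Equality holds only at the points whose images form the set
$$\mathcal P=ih+(2\pi j/m)\mathbb Z.$$
On the lower edge, $\operatorname{Im}\Theta\le-h$.

Since $\Theta(v+2\pi)=\Theta(v)+2\pi j/m$, the map $\Theta$ is proper on the closed strip. So the boundary of $\Theta(\Sigma)$ lies in the image of the two edges. The connected set $\{0\le\operatorname{Im}\Theta\le h\}\setminus\mathcal P$ misses that image and contains the real axis. It therefore lies in $\Theta(\Sigma)$, and $f'$ is holomorphic near each of its points. On the other hand,
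$$f'=\frac{2t\sin v}{d\Theta/dv}$$
tends to infinity as $\Theta$ approaches a point of $\mathcal P$ vertically from below.

*Conclusion.* Continue the identity for (22) to the strip $|\operatorname{Im}\varphi|<h$, and let $\varphi$ tend vertically to $\pi/2+\pi a/m+ih$. The $a$-th translate of $f'$ is unbounded there, and all the others stay bounded. Hence every $C_a$ is zero. For $m$ prime, the primitive $m$-th roots of unity are linearly independent over $\mathbb Q$, and hence so are the numbers (16). Thus $n_k^++n_k^-=0$ at every inner double point. $\square$

### 2.5 Realizing the knots

We use Kronecker's theorem in the following form (see [Ca, Chapter III]). Let $t_1,\dots,t_d$ and $\theta_1,\dots,\theta_d$ be real numbers. Suppose that $\sum a_l\theta_l\in2\pi\mathbb Z$ whenever the $a_l$ are integers with $\sum a_lt_l\in2\pi\mathbb Z$. Then there is a sequence of integers $n\to+\infty$ along which $e^{int_l}\to e^{i\theta_l}$ for every $l$.

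**Theorem 2.7.** *Let $\mathcal K_1,\dots,\mathcal K_r$ be tame knot types. There is an integer $m$ such that, for infinitely many $n$, the $3m$-fold cover of the unknotted $(1,n)$ elastic rod of constant torsion has closing values $\zeta^{(1)},\zeta^{(2)}$ with the following property. Each $\mathcal K_l$ is the type of an embedded closed curve obtained from the rod by a double Bäcklund transformation at $\zeta^{(1)}$ followed by one at $\zeta^{(2)}$.*

*These $r$ curves are real-analytic planar-like 5-solitons. They have the same non-zero constant torsion, length and Floquet discriminant as the covered rod. The intermediate curves are also closed.*

*Proof.* Fix an irrational number in $(1-\eta,1)$. By Lemma 2.2, there is a nearby fraction $j/m$, with $m$ an odd prime, whose rosette carries all the $\mathcal K_l$. Choose $r$ curves $c_2$, one for each knot, with parameters in $(0,\varepsilon_0)\times I$ that jointly satisfy Proposition 2.6. By Lemma 2.5, we can choose inner crossings on the $l$-th curve which give $\mathcal K_l$.

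At an inner double point, $H_2(\sigma_k^+)\ne H_2(\sigma_k^-)$. So there is an angle $\chi_k$ such that the two numbers
$$\operatorname{Im}\big[e^{i(\alpha+\chi_k)}H_2(\sigma_k^\pm)\big]\tag{24}$$
are distinct and give the chosen crossing. At an outer double point, put $\chi_k=0$. The numbers (24) then define a diagram of $\mathcal K_l$ on the $l$-th curve.

By Proposition 2.6, the numbers $s_k^\pm+\chi_k$ satisfy every integer relation modulo $2\pi$ that the $s_k^\pm$ satisfy. Kronecker's theorem provides a sequence $n\to\infty$ along which
$$e^{ins_k^\pm}\longrightarrow e^{i(s_k^\pm+\chi_k)}$$
at all the double points of all $r$ curves. Along this sequence, the numbers (14) converge to the numbers (24).

Let $\zeta_n^{(1)}$ and $\zeta_n^{(2)}$ be given by Corollary 1.5 for $\omega_1$ and $\omega_2$. Both are closing values for the $3m$-fold rod, and neither depends on $l$. For large $n$, the second is not a root of the determinant of the first gauge matrix. By (6), the two successive double transformations give curves of period $6\pi m$ and preserve the discriminant, whichever solutions are used.

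Now fix $l$, and consider the chain (21). Conjugation by the quaternions of its two steps maps the parallel unit normals of $\Gamma_0$ onto those of $\Gamma_2$. Choose $V_0$ along $\Gamma_0$ whose image is
$$V_2=\cos(\alpha/2)M+\sin(\alpha/2)c_2.$$
By Lemma 1.3, we can place the rods so that they follow $(\Gamma_0,V_0)$. Applying Proposition 1.6 twice gives transforms, at $\zeta_n^{(1)}$ and then at $\zeta_n^{(2)}$, which follow $(\Gamma_2,V_2)$. By Lemma 2.1, these are embedded and have type $\mathcal K_l$ for all large $n$ in our sequence.

Length and torsion are preserved, by Lemma 1.1. The curves are analytic because the rod is analytic, (1) is linear, and (5) is algebraic. Finally, the rod is a planar-like 1-soliton, so Theorem 1.2 shows that the new curves are planar-like 5-solitons. $\square$

*Remarks.*

1. The field $\mathcal B_5$ has order ten in the curvature. So every knot has a constant torsion representative whose curvature satisfies an ordinary differential equation of order ten, taken from one fixed finite-parameter family.

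2. By dilation and reflection, the common torsion can be given any non-zero value.

3. The $r$ curves differ only in the initial vectors used in the two transformations. In particular, any two knot types have representatives among the planar-like 5-solitons that share a Floquet discriminant.

### 2.6 Further research

*One transformation.* The rods alone give only torus knots. We do not know whether one double transformation suffices for all knots. Our argument does not apply to that case, because $\operatorname{Re}q=0$ on a circle, so the term in (17) that distinguishes the crossings disappears.

*One rod.* The integer $n$ in Theorem 2.7 depends on the knots, and our proof gives no bound for it. Can every knot be reached from one fixed rod, if the number of transformations is unrestricted?

*Positive curvature.* Is there a uniform bound on the soliton order needed to realize all knots with constant torsion and no inflection points?
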